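\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathbb{Q}_\epsilon^n}
\newcommand{\wi}{I\times_\omega\mathbb{Q}_\epsilon^n}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Ideal Einstein Hypersurfaces]{Ideal Einstein Hypersurfaces of Warped Product Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of de Lima, Manfio and dos Santos for ideal Einstein hypersurfaces of $\wi$, $n>3$. It states that such a hypersurface has two distinct principal curvatures at every point or three at every point, with constant multiplicities, and that the first case occurs exactly when the sectional curvature is constant, in which case the hypersurface is rotational. The main observation is that the difference of two of the principal curvatures satisfies a homogeneous linear differential equation. The proof starts from the Gauss and Codazzi equations and uses no classification theorem.
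\end{abstract}

\maketitle

\section{Introduction}

Let $\q$ be the sphere, Euclidean space or hyperbolic space of dimension $n$, according as $\epsilon=1$, $0$ or $-1$, and let $\omega$ be a positive smooth function on an open interval $I$. This note concerns hypersurfaces $\Sigma$ of the warped product $\wi$ which are \emph{Einstein}, that is, whose Ricci tensor is a constant $\Lambda$ times the metric. Those of constant sectional curvature are called \emph{trivial}.

Ryan \cite{ryan} classified the Einstein hypersurfaces of space forms, where nontrivial ones occur only in spheres. Leandro, Pina and dos Santos \cite{lps} showed that the products $\R\times\q$, $\epsilon\neq0$, contain only trivial ones. General warping functions were studied by Borges and da Silva \cite{bs} and by de Lima, Manfio and dos Santos \cite{lms}. Both papers give nontrivial examples in ambient spaces of nonconstant curvature.

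To state the main theorem of \cite{lms}, let $\xi\colon\Sigma\to I$ be the height function and $T$ its gradient, and put
\[
\alpha=\frac{(\omega')^2-\epsilon}{\omega^2},\qquad \beta=\frac{\omega''}{\omega}-\alpha .
\]
An Einstein hypersurface is \emph{ideal} if it is connected and $(\beta\circ\xi)T$ has no zeros. The level sets of $\xi$ are its \emph{vertical sections}. It is \emph{rotational} if these project into a parallel family of totally umbilical hypersurfaces of $\q$ (see Section \ref{sec-rot}). The following statement comprises Theorem 7 of \cite{lms}, together with Theorems 2 and 4 of that paper.

\begin{theorem}\label{th-main}
Suppose that $n>3$ and that $\Sigma$ is an ideal Einstein hypersurface of $\wi$. Then $T$ is a principal direction. The number of distinct principal curvatures is constant and equal to two or three, and their multiplicities are constant. Furthermore, these conditions are equivalent:
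\begin{itemize}
\item[\rm i)] $\Sigma$ has two distinct principal curvatures.
\item[\rm ii)] $\Sigma$ has constant sectional curvature.
\item[\rm iii)] $\Sigma$ is a rotational hypersurface.
\item[\rm iv)] The vertical sections of $\Sigma$ are totally umbilical in $\q$.
\end{itemize}
\end{theorem}

The delicate point is that the number of principal curvatures cannot drop from three to two. In \cite{lms}, the argument is divided according to whether the angle function of $\Sigma$ vanishes. Where it does not, Tojeiro's theorem \cite{tojeiro} is used to write $\Sigma$ as a graph over parallel hypersurfaces, which are then shown to be isoparametric. Open sets where it vanishes are cylinders, which are classified by means of Cartan's formula and \cite{ryan}. The two descriptions are joined by a limit argument based on the classification of isoparametric hypersurfaces with two principal curvatures. The equivalences rely, in addition, on the characterization of conformally flat hypersurfaces and on a criterion of Dillen, Fastenakels and Van der Veken \cite{dfv}. The structure theorems of \cite{bs} concern open sets on which the number of principal curvatures is assumed to be constant.

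Our proof needs none of these results, and the zeros of the angle function play no role in it. Let $\delta$ be the difference between the largest and the smallest principal curvature in the directions orthogonal to $T$. We show that, where $\delta>0$,
\[
d\log\delta=h\,d\xi
\]
for a function $h$ which is smooth on \emph{all} of $\Sigma$. Hence $\delta$ vanishes everywhere or nowhere. When $\delta=0$, we write down the axis of rotation explicitly.

The description by graphs \cite[Theorem 5]{lms} is thus no longer a step in the proof. It follows afterwards in a few lines.

\begin{theorem}\label{th-graph}
Under the hypotheses of Theorem \ref{th-main}, each component of a vertical section has constant principal curvatures in $\q$, at most two of them distinct. If the angle function has no zeros, then:
\begin{itemize}
\item[\rm i)] $\Sigma$ is locally parametrized by $(s,y)\mapsto(\phi(s),f_s(y))$, where $\phi'>0$ and $\{f_s\}$ is a family of parallel hypersurfaces of $\q$.
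\item[\rm ii)] If the principal curvature of $T$ is identically zero, $\Sigma$ is trivial.
\end{itemize}
\end{theorem}

Several ingredients are known, and we reprove them for completeness. Lemma \ref{lem-alg} is in \cite{bs,lms}, and follows the pattern of \cite{lps,ryan}. The statement of Lemma \ref{lem-leaf} is in \cite[Sections 2.3 and 3.1]{bs}, where it is proved by cases; here one quadratic equation covers them all. The computation for (i)$\,\Rightarrow\,$(ii) is the one made in \cite{lps} for constant $\omega$. The construction of the axis adapts the classical way of finding the center of an umbilical hypersurface; see \cite{dcd,dfv} for earlier criteria for rotational symmetry. The main new step is the proof of Lemma \ref{lem-gap}.

Section \ref{sec-prelim} collects the structure equations. Section \ref{sec-lemmas} contains three lemmas on the principal curvatures, and Section \ref{sec-rot} deals with rotational hypersurfaces. The theorems are proved in Section \ref{sec-proofs}.

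\section{Preliminaries}\label{sec-prelim}

\subsection{The warped product}
The metric of $\wi$ is $\langle\,,\rangle=dt^2+\omega^2\langle\,,\rangle_\epsilon$. Vectors tangent to the factor $\q$ are called \emph{vertical}. Set $\zeta=\omega'/\omega$ and $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. We use the standard formulas for the connection and curvature of a warped product \cite[Section 7]{bo}. If $V,W$ are lifts of fields on $\q$, whose connection we denote by $D$, then
\begin{equation}\label{eq-conn}
\bar\nabla_{\partial_t}\partial_t=0,\qquad
\bar\nabla_V\partial_t=\bar\nabla_{\partial_t}V=\zeta V,\qquad
\bar\nabla_VW=D_VW-\zeta\langle V,W\rangle\partial_t .
\end{equation}
For arbitrary $X,Y$,
\[
\bar R(X,Y)=-\alpha\,X\wedge Y-\beta\big(\langle X,\partial_t\rangle\,\partial_t\wedge Y+\langle Y,\partial_t\rangle\,X\wedge\partial_t\big).
\]

\subsection{Hypersurfaces}
Let $\Sigma$ be a connected immersed hypersurface of $\wi$. Passing to a double cover does not affect our statements, so we assume that $\Sigma$ has a unit normal $N$. Let $A=-\bar\nabla N$ be the shape operator, $H=\operatorname{trace}A$, and $\Theta=\langle N,\partial_t\rangle$ the \emph{angle function}, so that $\partial_t=T+\Theta N$. We regard $\omega,\zeta,\alpha,\beta$ as functions on $\Sigma$ by composing them with $\xi$, and write
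\[
\rho=\|T\|=\sqrt{1-\Theta^2},\qquad b=\beta\rho^2 .
\]

By \eqref{eq-conn}, $\bar\nabla_Y\partial_t=\zeta(Y-\langle Y,T\rangle\partial_t)$ for $Y$ tangent to $\Sigma$. The tangent and normal parts of this identity are
\begin{equation}\label{eq-T}
\nabla_YT=\zeta(Y-\langle Y,T\rangle T)+\Theta AY,\qquad
\nabla\Theta=-AT-\zeta\Theta T .
\end{equation}
The Gauss and Codazzi equations read
\begin{gather}
R(X,Y)=AX\wedge AY-\alpha\,X\wedge Y-\beta\big(\langle X,T\rangle\,T\wedge Y+\langle Y,T\rangle\,X\wedge T\big),\label{eq-gauss}\\
(\nabla_XA)Y-(\nabla_YA)X=-\bar R(X,Y)N=\beta\Theta\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).\label{eq-codazzi}
\end{gather}
Taking the trace in \eqref{eq-gauss} gives the Ricci operator
\begin{equation}\label{eq-ric}
\operatorname{Ric}Y=HAY-A^2Y-\big((n-1)\alpha+b\big)Y-(n-2)\beta\langle Y,T\rangle T .
\end{equation}

\section{Three Lemmas}\label{sec-lemmas}

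From now on, $n>3$ and $\Sigma$ is an ideal Einstein hypersurface. In particular, $b$ has no zeros. A \emph{leaf} is a connected component of a vertical section, so its tangent bundle is $T^\perp$. We set
\[
\sigma=\Lambda+(n-1)\alpha+b,\qquad P(z)=z^2-Hz+\sigma .
\]

\begin{lemma}\label{lem-alg}
We have $AT=\lambda_1T$ for a smooth function $\lambda_1$. The eigenvalues $\lambda_2\le\dots\le\lambda_n$ of $A$ on $T^\perp$ are roots of $P$, whereas
\begin{equation}\label{eq-P1}
P(\lambda_1)=-(n-2)b\neq0 .
\end{equation}
Thus $\lambda_1$ is simple, and $\Sigma$ has two distinct principal curvatures where $\lambda_2=\lambda_n$ and three elsewhere.
\end{lemma}

\begin{proof}
By \eqref{eq-ric}, the Einstein condition says that
\[
P(A)Y=-(n-2)\beta\langle Y,T\rangle T\quad\text{for all }Y .
\]
Since $A$ commutes with $P(A)$, it preserves the image $\R T$ of $P(A)$. Now take $Y=T$ and $Y\perp T$.
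\end{proof}

Next, we look at the principal curvatures along a leaf.

\begin{lemma}\label{lem-leaf}
The functions $\Theta,\rho,\lambda_1,\dots,\lambda_n$ are constant on each leaf.
\end{lemma}

\begin{proof}
By \eqref{eq-T},
\begin{equation}\label{eq-dtheta}
d\Theta=-(\lambda_1+\zeta\Theta)\,d\xi ,
\end{equation}
and so $d(\lambda_1+\zeta\Theta)\wedge d\xi=0$. Hence $\Theta$ and $\lambda_1$ are constant on each leaf, and therefore so are $\rho$, $b$ and $\sigma$.

At a given point, name the two (possibly equal) roots $\lambda,\mu$ of $P$ so that the list $\lambda_2,\dots,\lambda_n$ consists of $p$ copies of $\lambda$ and $q$ copies of $\mu$, with $p\ge q\ge0$. Since $p+q=n-1\ge3$, we have $p\ge2$. The equality $\lambda+\mu=H$ and \eqref{eq-P1} give
\begin{equation}\label{eq-roots}
\lambda_1+(p-1)\lambda+(q-1)\mu=0,\qquad
(\lambda_1-\lambda)(\lambda_1-\mu)=-(n-2)b .
\end{equation}
Multiplying the first equation by $\lambda$ and using $\lambda\mu=\sigma$, we get
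\[
(p-1)\lambda^2+\lambda_1\lambda+(q-1)\sigma=0 .
\]
There are finitely many pairs $(p,q)$, and $p-1\ne0$. So $\lambda$ takes finitely many values on a leaf. The same holds for $\mu$, which is determined by $\lambda$ through the second equation in \eqref{eq-roots}. Thus the continuous functions $\lambda_2,\dots,\lambda_n$ take finitely many values on the leaf, and are constant there.
\end{proof}

The Codazzi equation controls the remaining direction.

\begin{lemma}\label{lem-gap}
Either $\lambda_2=\lambda_n$ on all of $\Sigma$, or $\lambda_2<\lambda_n$ on all of $\Sigma$. In both cases the multiplicities are constant.
\end{lemma}

\begin{proof}
The function $\delta=\lambda_n-\lambda_2$ is continuous on $\Sigma$. Suppose that the open set $U=\{\delta>0\}$ is not empty. On $U$, the functions $\lambda_2$ and $\lambda_n$ are the two simple roots of $P$, so they are smooth and $\lambda_2+\lambda_n=H$. On $T^\perp$, the operator $(A-\lambda_2)/\delta$ is a smooth projection whose kernel and image are the two eigenspaces. These are therefore smooth bundles of locally constant rank over $U$, and it only remains to prove that $U=\Sigma$.

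Let $i\in\{2,n\}$, and let $X$ be a local unit field in $U$ with $AX=\lambda_iX$. By \eqref{eq-T}, $\nabla_XT=(\zeta+\Theta\lambda_i)X$. Differentiating $AX=\lambda_iX$ and $AT=\lambda_1T$, we find
\[
\langle(\nabla_TA)X,X\rangle=T(\lambda_i),\qquad
\langle(\nabla_XA)T,X\rangle=(\lambda_1-\lambda_i)(\zeta+\Theta\lambda_i).
\]
So \eqref{eq-codazzi} yields
\begin{equation}\label{eq-riccati}
T(\lambda_i)=(\lambda_1-\lambda_i)(\zeta+\Theta\lambda_i)-\Theta b,\qquad i\in\{2,n\}.
\end{equation}
Subtracting these two equations gives $T(\delta)=\big(\Theta(\lambda_1-H)-\zeta\big)\delta$. By Lemma \ref{lem-leaf}, $d\delta$ vanishes on $T^\perp$. Hence, on $U$,
\[
d\log\delta=h\,d\xi,\qquad\text{where}\quad h=\frac{\Theta(\lambda_1-H)-\zeta}{\rho^2}.
\]
The function $h$ is smooth on all of $\Sigma$. If $U\neq\Sigma$, connectedness provides a smooth path $\gamma\colon[0,1]\to\Sigma$ with $\gamma([0,1))\subset U$ and $\gamma(1)\notin U$. Integrating along it, we reach the contradiction
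\[
0=\delta(\gamma(1))=\delta(\gamma(0))\exp\int_\gamma h\,d\xi>0 .\qedhere
\]
\end{proof}

\section{Rotational Hypersurfaces of $\wi$}\label{sec-rot}

We view $\q$ in $\R^{n+1}$ as the unit sphere, the hyperplane $y_{n+1}=1$, or the upper unit hyperboloid of the Lorentz metric. In each case $\R^{n+1}=T_y\q\oplus\R y$ for all $y\in\q$, and isometries are restrictions of linear maps.

Given $w\in\R^{n+1}\setminus\{0\}$, let $G_w$ be the identity component of the group of isometries fixing $w$. Its orbits in $\q\setminus\R w$ form a parallel family $\mathcal F_w$ of totally umbilical hypersurfaces. For $\epsilon=\pm1$, they are the level sets of $\langle\cdot,w\rangle_\epsilon$, namely concentric spheres, horospheres or equidistant hypersurfaces. For $\epsilon=0$, they are the spheres centered at $w/w_{n+1}$ or, if $w_{n+1}=0$, the hyperplanes orthogonal to $w$. In every case,
\begin{equation}\label{eq-normal}
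T_y\q\cap\operatorname{span}\{y,w\}\ \text{ is the normal line of $\mathcal F_w$ at }y\notin\R w .
\end{equation}

\begin{definition}
We call $\Sigma$ \emph{rotational} if there is one vector $w\ne0$ such that every leaf projects onto an open subset of a member of $\mathcal F_w$.
\end{definition}

The Killing fields of $G_w$ are then tangent to $\Sigma$, so $\Sigma$ is locally swept out by the action of $G_w$ on a curve. See also Remarks \ref{rem-profile} and \ref{rem-flat}.

Let $x\colon\Sigma\to\q\subset\R^{n+1}$ be the projection. Define $\eta\colon\Sigma\to\R^{n+1}$ by
\[
N=\Theta\,\partial_t-\frac{\rho}{\omega}\,\eta .
\]
Then $\eta$ is a unit vector of $(T_x\q,\langle\,,\rangle_\epsilon)$, and $dx$ maps $T^\perp$ isomorphically onto $\eta^\perp\subset T_x\q$. Since $T=\partial_t-\Theta N$, we have $dx(T)=a\eta$, where $a=\Theta\rho/\omega$.

By \eqref{eq-conn}, the vertical part of $\bar\nabla_YN=-AY$ gives
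\[
\frac{\rho}{\omega}\,D_Y\eta\equiv dx(AY+\Theta\zeta Y)\pmod{\R\eta}.
\]
Moreover, $D_Y\eta\perp\eta$ and $d\eta(Y)=D_Y\eta-\epsilon\langle dx(Y),\eta\rangle_\epsilon\,x$. Taking $Y=T$, and then $Y=X\perp T$ with $AX=\lambda_iX$, we obtain
\begin{gather}
dx(T)=a\eta,\qquad d\eta(T)=-\epsilon a x,\label{eq-alongT}\\
d\eta(X)=-\kappa_i\,dx(X),\qquad\text{where}\quad \kappa_i=-\frac{\omega}{\rho}(\lambda_i+\Theta\zeta).\label{eq-kappa}
\end{gather}
In particular, $\kappa_2,\dots,\kappa_n$ are the principal curvatures of the leaves in $\q$.

\begin{proposition}\label{prop-rot}
If $\lambda_2=\lambda_n$ on $\Sigma$, then $\Sigma$ is rotational.
\end{proposition}

\begin{proof}
The common value $\kappa$ of the $\kappa_i$ is smooth, because $\lambda_2=(H-\lambda_1)/(n-1)$. We claim that the nowhere vanishing map
\[
v=\eta+\kappa x\colon\Sigma\to\R^{n+1}
\]
spans a fixed line.

Let $X\perp T$ be a nonvanishing local field. By Lemma \ref{lem-leaf}, $X$ annihilates $a$, $\rho$ and $\kappa$. So \eqref{eq-kappa} gives $X(v)=0$, that is, $dv$ vanishes on $T^\perp$. Also $[T,X]\perp T$, since $[T,X](\xi)=-X(\rho^2)=0$. Consequently,
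\[
X(T(v))=T(X(v))-[T,X](v)=0 .
\]
On the other hand, \eqref{eq-alongT} shows that $T(v)=a\kappa v+ux$ for some smooth function $u$. Applying $X$, we get $X(u)\,x+u\,dx(X)=0$. As $x$ and $dx(X)$ are linearly independent, $u=0$.

Thus $dv$ takes values in $\R v$. Since $\Sigma$ is connected, $\R v$ is a constant line $\R w$, as claimed. Now $x\notin\R w$ and $\eta\in\operatorname{span}\{x,w\}$. By \eqref{eq-normal}, the projected leaves are everywhere tangent to the foliation $\mathcal F_w$, so each is an open subset of one of its members.
\end{proof}

\section{Proofs of Theorems \ref{th-main} and \ref{th-graph}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{th-main}]
Lemmas \ref{lem-alg} and \ref{lem-gap} prove the assertions that precede the equivalences, and show that (i) means $\lambda_2=\lambda_n$. So (i) implies (iii) by Proposition \ref{prop-rot}, (iii) implies (iv) by definition, and (iv) implies (i) by \eqref{eq-kappa}.

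To compare (i) and (ii), take at any point an orthonormal basis with $AX_i=\lambda_iX_i$ and $X_1=T/\rho$. By \eqref{eq-gauss}, $R(X_i,X_j)=K_{ij}\,X_i\wedge X_j$ for $i\ne j$, where
\begin{equation}\label{eq-K}
K_{1i}=\lambda_1\lambda_i-\alpha-b,\qquad K_{ij}=\lambda_i\lambda_j-\alpha\qquad(i,j\ge2).
\end{equation}
If (i) holds, the $K_{1i}$ have a common value $K$, and the $K_{ij}$ with $i,j\ge2$ have a common value $K'$. The Ricci curvatures of $X_1$ and $X_2$ are
\[
\Lambda=(n-1)K\qquad\text{and}\qquad\Lambda=K+(n-2)K' .
\]
Hence $K=K'=\Lambda/(n-1)$, which proves (ii).

Conversely, assume (ii). The indices $1,2,3,n$ are distinct, and
\[
0=(K_{1n}-K_{12})-(K_{3n}-K_{32})=(\lambda_1-\lambda_3)(\lambda_n-\lambda_2).
\]
Since $\lambda_1$ is simple, $\lambda_2=\lambda_n$.
\end{proof}

\begin{remark}\label{rem-profile}
In the trivial case, a single profile curve generates all of $\Sigma$, even if the vertical sections are disconnected. Indeed, $K=K'=\Lambda/(n-1)$ and \eqref{eq-K} give
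\[
\lambda_2(\lambda_1-\lambda_2)=\beta(1-\Theta^2)\neq0,\qquad \lambda_2^2=\alpha+\frac{\Lambda}{n-1}.
\]
So $\lambda_2$ has constant sign and is a smooth function of $\xi$, and \eqref{eq-dtheta} takes the form $d\Theta=F(\xi,\Theta)\,d\xi$ with $F$ smooth. By connectedness and uniqueness for ordinary differential equations, $\Theta$ is a function of $\xi$ on all of $\Sigma$. Let $r$ be a signed distance function whose level sets are the members of $\mathcal F_w$ and whose gradient along $x$ is $\eta$. By \eqref{eq-alongT}, $d(r\circ x)=\Theta(\omega\rho)^{-1}d\xi$, so $r\circ x=\psi(\xi)$ for a smooth function $\psi$. Thus the image of $\Sigma$ is an open subset of the $G_w$-invariant hypersurface $\{(t,y):r(y)=\psi(t)\}$.
\end{remark}

\begin{remark}\label{rem-flat}
Parallel hyperplanes of $\R^n$ fit the description of rotational hypersurfaces by parallel umbilical families in \cite{lms}, although they are not among the three types named there. They must be allowed. For $\epsilon=0$ and $\omega(t)=t$ on $(0,1)$, we have $\beta=-1/t^2$. The hypersurface $y_n=\psi(t)$ with $\psi'=\sqrt{1-t^2}/t^2$ carries the hyperbolic metric $t^{-2}dt^2+t^2(dy_1^2+\dots+dy_{n-1}^2)$. So it is ideal and trivial, and its vertical sections are hyperplanes.
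\end{remark}

\begin{proof}[Proof of Theorem \ref{th-graph}]
The first assertion follows from \eqref{eq-kappa} and Lemmas \ref{lem-alg} and \ref{lem-leaf}. Suppose now that $\Theta$ has no zeros, and choose $N$ so that $\Theta>0$. Then $a>0$.

The derivative of $\xi$ along $T/a$ is $\rho^2/a$, which is positive and, by Lemma \ref{lem-leaf}, locally a function of $\xi$. Hence $\xi$ equals one and the same function $\phi(s)$, with $\phi'>0$, along the integral curves of $T/a$ issuing from a small piece $L$ of a leaf. By \eqref{eq-alongT}, these curves satisfy $x'=\eta$ and $\eta'=-\epsilon x$. So they project to the unit speed geodesics normal to $x(L)$, which proves (i).

For (ii), suppose that $\lambda_1\equiv0$ and that $\Sigma$ is not trivial. By Theorem \ref{th-main}, $\lambda=\lambda_2$ and $\mu=\lambda_n$ are distinct and have constant multiplicities $p$ and $q$. The equations \eqref{eq-roots}, which do not depend on the order of $p$ and $q$, become
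\[
(p-1)\lambda+(q-1)\mu=0,\qquad \lambda\mu=-(n-2)b .
\]
They imply $(p-1)\lambda^2+(q-1)\mu^2=-(n-3)\lambda\mu=(n-3)(n-2)b$. Differentiating the first one along $T$ by means of \eqref{eq-riccati}, we get
\[
0=\Theta\big((p-1)\lambda^2+(q-1)\mu^2+(n-3)b\big)=(n-1)(n-3)\,\Theta b ,
\]
which is impossible.
\end{proof}

\end{document}
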